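\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\mg}{\mathcal M_g}
\newcommand{\mgbar}{\overline{\mathcal M}_g}
\newcommand{\spin}{\textnormal{\textsc{Spin}}_{r,g}}
\newcommand{\spinbar}{\overline{\textnormal{\textsc{Spin}}}_{r,g}}
\newcommand{\qspin}{\textnormal{\textsc{QSpin}}_{r,g}}
\newcommand{\pure}{\textnormal{\textsc{Pure}}_{r,g}}
\newcommand{\co}{\mathcal O}
\newcommand{\ch}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\zr}{\mathbb Z[1/r]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Sections through nodes and spin curves]
{Sections through Nodes and Moduli of Generalized Spin Curves}
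\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a short proof of Jarvis's theorem on compactifying the
moduli of higher spin curves. Fix $g\ge2$ and a divisor $r\ge2$ of $2g-2$.
Smooth curves of genus $g$ with an $r$th root of the canonical bundle form a
stack $\spin$ over $\mg$. Jarvis \cite{J1} extended it over $\mgbar$ by letting
the root become a torsion-free sheaf $E$ with a map
$b:E^{\otimes r}\to\omega$. Three sets of conditions at the nodes give three
stacks, $\qspin$, $\spinbar$ and $\pure$. His theorem says that all three are
separated algebraic stacks, proper over $\mgbar$, in which $\spin$ is dense.
It also says that, relative to the base scheme, $\spinbar$ is Gorenstein, with
local equations $p^u=q^v$, and $\pure$ is smooth.

Our proof rests on one observation. At a node, the sheaf $E$ is the ideal $I$
of a section through that node. The equation $p^u=q^v$ turns ``$r$ times the
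section'' into a Cartier divisor $D$, and $b$ becomes the multiplication map
$I^{\otimes r}\to\co(-D)$. So a spin structure is, locally on the base,
\[
 I\otimes L,\qquad\text{where $L$ is a line bundle with }
 L^{\otimes r}\cong\omega(D).
\]
Ordinary roots of a line bundle have \'etale moduli. We therefore get explicit
\'etale charts, which show at once that $\spinbar$ is algebraic and of finite
type, that $\spin$ is dense, and what the singularities are. Separatedness and
properness both come from extending across isolated points of a surface.

We prove all the assertions about $\spinbar$ and $\pure$, over any
$\zr$-scheme (Theorems \ref{thm:spin}, \ref{thm:pure} and \ref{thm:proper}).
For $r=2$ we prove those about $\qspin$ too. One assertion has to be
corrected: \emph{for $r\ge3$ the stack $\qspin$ is not algebraic}.
Proposition \ref{prop:counter} gives a counterexample. We prove instead that
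$\qspin$ is a formal thickening of $\spinbar$, namely an increasing union of
proper Deligne--Mumford stacks in each of which $\spin$ is dense
(Theorem \ref{thm:quasi}).

\subsection{Previous Results}

The case $r=2$ goes back to Cornalba \cite{Co} and to a letter of Deligne. The
definitions and local normal form used here are those of \cite{J1}. The proof
there uses Faltings's classification of torsion-free modules \cite{Fa},
blow-ups, log structures, Quot schemes, a study of cokernels in families, and
intersection theory on chains of rational curves.

Later constructions replace the stable curve by another object. Caporaso,
Casagrande and Cornalba \cite{CCC} use blown-up curves and construct the coarse
space over $\mathbb C$. Theirs is the closest to our construction, since it
also works over the bases $p^u=q^v$ and extends ordinary roots. Abramovich and
Jarvis \cite{AJ} and Chiodo \cite{Ch} use the moduli theory of twisted curves
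\cite{AV,Ol}. They obtain the normalization of $\spinbar$, introduced in
\cite{J2}, and smooth stacks above it. Holmes and Orecchia \cite{HO} use the
logarithmic Picard group. Here the curve is never modified, and none of these
theories is needed.

Several ingredients are borrowed. The ideal of a section through a node was
studied by Knudsen \cite{Kn}. Lemma \ref{lem:coord} is a standard fact about
nodes (see \cite{Ka}). Extending first in codimension one and then across the
nodes is the strategy of \cite{AV}, and roots of smoothing parameters are used
in \cite{Ol,Ch}. We know of no earlier source for the charts built from
Lemma \ref{lem:h}, or for the counterexample.

\subsection{Overview}

Section 1 contains the computation with ideals. Section 2 defines spin curves
and determines how far their local normal form is unique. Section 3 treats
isomorphisms. Section 4 constructs $\spinbar$ and $\pure$, and Section 5 proves
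them proper. Section 6 deals with $\qspin$.

\subsection{Notation and Conventions}

We work over $\zr$. The stacks over another base $S$ are obtained by base
change. Geometric points have separably closed residue fields, and stalks are
taken in the \'etale topology. Thus a unit in a stalk has $r$th roots, and
these are determined by their residues. All our data are of finite
presentation, so base schemes may be assumed Noetherian.

A sheaf on a stable curve $X/T$ is \emph{torsion-free} if it is coherent and
$T$-flat, with torsion-free fibres of rank one on every component. A
\emph{root} of a line bundle $N$ is a line bundle $L$ with an isomorphism
$L^{\otimes r}\cong N$. The isomorphisms between two roots form a
$\mu_r$-torsor, which is finite and \'etale.

We use the following general facts.
\begin{enumerate}
\item[(F1)] $\mgbar$ is a smooth proper Deligne--Mumford stack. Each geometric
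point has an \'etale neighbourhood $B$, with \'etale coordinates
$t_1,\dots,t_{3g-3}$, such that the $e$th node has an \'etale neighbourhood
$U_e$ in the universal curve which is \'etale over
$\Spec\co_B[x,y]/(xy-t_e)$. See \cite{DM} and \cite[Tag 0CBY]{St}.

\item[(F2)] For coherent sheaves $F,G$ on a stable curve $X/T$, with $G$ flat
over $T$, the functor $\Hom(F,G)$ is an affine $T$-scheme of finite type. So is
$\Isom(F,G)$ if $F$ is also flat. Flat coherent sheaves form an algebraic stack
locally of finite type \cite[Tags 08K6, 08K9, 09DS]{St}.

\item[(F3)] The roots of a line bundle on a stable curve $X/T$ form a
Deligne--Mumford stack, \'etale and of finite type over $T$ (compare
\cite[\S3.1]{Ch}). Indeed, this is a fibre of the $r$th power map on the Picard
stack. It is \'etale because $1+J$ is uniquely $r$-divisible when $J^2=0$. It
is quasi-compact because line bundles of prescribed multidegree form a bounded
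family.

\item[(F4)] Let $f:\mathcal X\to\mathcal Y$ be a separated morphism of finite
type between Noetherian Deligne--Mumford stacks, and let
$\mathcal U\subset\mathcal X$ be open and dense. Suppose that for every
discrete valuation ring $R$ over $\mathcal Y$, every lift of its generic point
to $\mathcal U$ extends to a lift to $\mathcal X$, after an extension of $R$.
Then $f$ is proper \cite[Tag 0CQM]{St}.
\end{enumerate}

\section{Torsion-Free Sheaves}

\subsection{The Ideal of a Section}

Let $p,q$ be elements of a ring $R$, and put $A_0=R[x,y]/(xy-pq)$. Let $I$ be
the ideal of the section $\sigma$ given by $(x,y)=(q,p)$. Its generators
$\xi=x-q$ and $\eta=p-y$ satisfy
\begin{equation}\label{eq:rel}
 x\eta=p\xi,\qquad y\xi=q\eta .
\end{equation}

\begin{lemma}\label{lem:ideal}
The relations \eqref{eq:rel} give a presentation of $I$, and the elements
$x^i\xi$ and $y^j\eta$, for $i,j\ge0$, form an $R$-basis of $I$.
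\end{lemma}

\begin{proof}
These elements span the module presented by \eqref{eq:rel} over $R$. In $A_0$
their leading terms are $x^{i+1}$ and $-y^{j+1}$, so they are independent.
\end{proof}

Thus $I$ is the module called $E(p,q)$ in \cite{J1}.

\subsection{Powers of the Ideal}

Suppose now that $p^u=q^v$, where $u,v\ge1$ and $u+v=r$. Put
\begin{equation}\label{eq:b}
 b_i=\begin{cases}p^ix^{u-i}&0\le i\le u,\\
                  q^{r-i}y^{i-u}&u\le i\le r.\end{cases}
\end{equation}

\begin{lemma}\label{lem:h}
There is an $h\in A_0$, compatible with base change, such that
$\xi^{r-i}\eta^i=b_ih$ for $0\le i\le r$. It defines a relative effective
Cartier divisor supported on $\sigma$. Where $pq$ is invertible, this divisor
is $r\sigma$.
\end{lemma}

\begin{proof}
It suffices to treat $R=\mathbb Z[p,q]/(p^u-q^v)$. Then $pq$ is a
nonzerodivisor in $A_0$, and we may compute in $A_0[1/pq]$. There $p/x=y/q$,
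so $\eta=(p/x)\xi$ and $b_i=p^ix^{u-i}$ for all $0\le i\le r$. Hence
\[
 h=(x-q)^r/x^u
\]
satisfies the equations. It is an integer combination of the elements
$q^ix^{v-i}$ with $0\le i\le r$. These lie in $A_0$, because they are the $b_i$
with $(p,u)$ and $(q,v)$ interchanged. Finally, $h$ divides $\xi^r$ and
$\eta^r$, so it is a unit off $\sigma$. In particular it is a nonzerodivisor on
every fibre.
\end{proof}

Multiplying $r$ elements of $I$ and dividing by $h$ gives a map
$I^{\otimes r}\to A_0$, which we call the \emph{standard model}. Where $x$ is
invertible, $\xi$ freely generates $I$ and $b_0$ is a unit, so the map is an
isomorphism. The same holds where $y$ is invertible. At the remaining points
$p$ and $q$ vanish. There the fibre of $I$ is $(x,y)$, and the cokernel on the
fibre is $k[x,y]/(xy,x^u,y^v)$, of length $r-1$.

\section{Spin Curves: Local Structure}

\subsection{Quasi-Spin and Spin Structures}

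\begin{defn}
A \emph{quasi-spin structure} on a stable curve $X/T$ is a torsion-free sheaf
$E$ of degree $(2g-2)/r$ with a map $b:E^{\otimes r}\to\omega_{X/T}$ such that
\begin{enumerate}
\item $b$ is an isomorphism wherever $E$ is locally free;
\item on each geometric fibre, the cokernel of $b$ has length $r-1$ at each
point where $E$ is not free.
\end{enumerate}
\end{defn}

Let $z$ be a geometric point where $E$ is not free. It is a node of its fibre.
Let $A$ and $(R,\fm)$ be the stalks of $\co_X$ and $\co_T$ there.
\emph{Coordinates} at $z$ are elements $x,y\in A$, with $xy=\pi\in\fm$, that
identify $A$ with the henselization of $R[x,y]/(xy-\pi)$ at $(\fm,x,y)$. After
choosing a generator of $\omega_z$, we regard $b$ as taking values in $A$.

\begin{defn}
A \emph{standard pair} at $z$ is the image of $(\xi,\eta)$ under an isomorphism
from the stalk of a standard model, with $p,q\in\fm$ and $pq=\pi$, to
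$(E_z,b)$. We call $p,q$ its \emph{parameters} and $(u,v)$ its \emph{order}. A
\emph{spin structure} is a quasi-spin structure that has a standard pair at
each such $z$, for some coordinates and some generator of $\omega_z$.
\end{defn}

In other words, $E_z$ is presented by \eqref{eq:rel}, and $b$ is symmetric with
$b(\xi^{r-i}\eta^i)=b_i$. This is the condition of \cite[\S\S2.2, 3.2]{J1}. It
spreads to an \'etale neighbourhood of $z$ and is preserved by base change.
Quasi-spin curves form a stack $\qspin$ for the \'etale topology, and spin
curves form a full substack $\spinbar$. Over $\mg$ both equal $\spin$.

\begin{lemma}\label{lem:field}
Over a field, every quasi-spin structure is a spin structure.
\end{lemma}

\begin{proof}
At a node, a torsion-free module of rank one is either free or isomorphic to
$(x,y)$ \cite{Se}. In the second case it is presented by $y\xi=x\eta=0$. Mixed
tensors are killed by $x$ and $y$, so $b$ sends them to zero. The element
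$b(\xi^r)$ is nonzero and killed by $y$, so it is a unit times $x^u$ with
$u\ge1$. Likewise $b(\eta^r)$ is a unit times $y^v$. The cokernel has length
$u+v-1$, so $u+v=r$. Now divide $\xi$ and $\eta$ by $r$th roots of the two
units.
\end{proof}

\subsection{Standard Pairs over an Artin Ring}

In this subsection $R$ is Artinian.

\begin{lemma}\label{lem:coord}
Let $x,y$ and $x',y'$ be coordinates at $z$. After possibly interchanging $x'$
and $y'$, we have $x'=ax$ and $y'=cy$ for units $a,c\in A$ with $ac\in R$.
\end{lemma}

\begin{proof}
Both $(x,y)$ and $(x',y')$ define the singular scheme of $A/R$. So these ideals
are equal, and $x'y'=w\pi$ for some $w\in R$. In $\hat A/(\pi)$ write
$x'=xf_1(x)+yf_2(y)$ and $y'=xf_3(x)+yf_4(y)$. After an interchange, $f_1$ and
$f_4$ are units. Then $x'y'=0$ forces $f_2=f_3=0$. Since $\pi=xy$, we get
$x'=ax$ and $y'=cy$, with $a,c$ units of $A$.

Now $(ac-w)\pi=0$. By flatness, $ac-w=n_0+xn_1+yn_2$ with $n_0\in R$ and all
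$n_i$ killed by $\pi$. Replace $(a,c)$ by $(a-yn_2/c,\ c-xn_1/a)$. This
preserves $ax$ and $cy$, and the new product is $w+n_0$.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $(E,b)$ be a spin structure over $R$ that is not free at $z$. For any
coordinates and any generator of $\omega_z$, standard pairs exist. They all
have the same order, and $\mu_r\times\mu_r$ permutes them simply transitively
by $(\xi,\eta)\mapsto(\zeta\xi,\zeta'\eta)$.
\end{proposition}

\begin{proof}
A change of generator of $\omega_z$ is absorbed by multiplying $\xi$ and $\eta$
by a common unit. Interchanging $x$ and $y$ interchanges $(\xi,p,u)$ and
$(\eta,q,v)$. It remains to treat $x'=ax$ and $y'=cy$, with $ac=w\in R$. Choose
$\alpha,\beta\in A$ with $\alpha^r=a^u$ and $\beta^r=c^v$, and put
$\kappa=a\beta/\alpha$. Then $\kappa^r=w^v$, so $\kappa\in R$. Substitution in
\eqref{eq:rel} and \eqref{eq:b} shows that $(\alpha\xi,\beta\eta)$ is a
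standard pair for $x',y'$, with parameters $\kappa p$ and $wq/\kappa$. This
proves existence. The case $a=c=1$ shows that $\mu_r\times\mu_r$ acts, and the
action is clearly free.

Let $(\xi,\eta)$ and $(\xi',\eta')$ be standard pairs for the same choices.
Their orders agree, because the image of $b$ in $A/(\fm,y)$ is $(x^u)$. By
Lemma \ref{lem:ideal}, $\hat E_z=R[[x]]\xi\oplus R[[y]]\eta$, so we can write
\[
 \xi'=f_1(x)\xi+f_2(y)\eta,\qquad \eta'=f_3(x)\xi+f_4(y)\eta .
\]
Over the local ring $\hat A[1/x]=R((x))$, the generators $\xi$ and $\xi'$ have
the same $r$th power. Hence $f_1(x)+(p/x)f_2(\pi/x)$ is a root of unity
$\zeta\in R$. The second summand involves only negative powers of $x$, so
$f_1=\zeta$. Similarly $f_4=\zeta'$. The $\eta$-component of $y\xi'=q'\eta'$
now reads $\zeta q+yf_2(y)=q'\zeta'$. Thus $f_2=0$, and by symmetry $f_3=0$.
\end{proof}

A standard pair determines its parameters, by \eqref{eq:rel} and
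Lemma \ref{lem:ideal}.

\section{Isomorphisms}

Let $X$ be a stable curve over a discrete valuation ring. Let
$j:X^\circ\to X$ be the complement of the nodes of the closed fibre, that is,
the union of the generic fibre and the smooth locus.

\begin{lemma}\label{lem:ext}
A torsion-free sheaf $E$ on $X$ satisfies $E=j_*j^*E$. Given two roots of
$\omega$ on the smooth locus, any isomorphism between their generic fibres
extends uniquely. Both statements also hold on the spectrum of a stalk of
$\co_X$ at a node of the closed fibre.
\end{lemma}

\begin{proof}
The sheaf $E$ is flat and its closed fibre has depth one at the nodes. So $E$
has depth two there, which gives the first statement. The second holds because
a section of a finite \'etale cover of a normal scheme extends from any dense
open set.
\end{proof}

\begin{proposition}\label{prop:isom}
The diagonals of $\qspin$ and $\spinbar$ are representable, finite and
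unramified.
\end{proposition}

\begin{proof}
This holds for $\mgbar$, so consider two quasi-spin structures on one curve
$X/T$. By (F2), their isomorphisms form an affine $T$-scheme of finite type,
since compatibility with $b$ is a closed condition. By Lemma \ref{lem:ext}, a
generic isomorphism over a discrete valuation ring extends to $X^\circ$ and
then to $X$. So this scheme is proper, hence finite.

Two isomorphisms that agree modulo a nilpotent ideal agree on the smooth locus,
where they are sections of an \'etale cover. They then agree everywhere,
because the associated points of a torsion-free sheaf are generic points of
fibres. So the scheme is unramified.
\end{proof}

\section{Construction of the Stacks}

\subsection{An \'Etale Cover of $\spinbar$}

Fix a geometric point of $\mgbar$. Take an affine $B$ and neighbourhoods $U_e$
as in (F1), and let $X/B$ be the universal curve. After shrinking $B$ in the
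\'etale topology, every node of every fibre comes from the locus $x=y=0$ in
exactly one $U_e$.

A \emph{type} $\gamma$ is a set $\Sigma$ of the indices $e$, together with
positive integers $u_e,v_e$ of sum $r$ for each $e\in\Sigma$. There are
finitely many types. Put
\[
 Z_\gamma=\Spec\co_B[p_e,q_e:e\in\Sigma]\big/
 (p_eq_e-t_e,\ p_e^{u_e}-q_e^{v_e}).
\]
Since $p_e^r=t_e^{v_e}$ and $q_e^r=t_e^{u_e}$, this scheme is finite over $B$,
with one point above the chosen point. It has as many equations as variables,
so it is a flat relative complete intersection over $B$.

Over the strict henselization of $B$, the scheme $Z_\gamma$ is strictly
henselian. There the section $(x,y)=(q_e,p_e)$ lifts uniquely to a section of
$U_e$ through the node, and so gives a section $\sigma_e$ of $X_{Z_\gamma}$.
The $\sigma_e$ are disjoint, since they are so on the closed fibre. After
shrinking $B$ again, these lifts exist and the $\sigma_e$ are disjoint over
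$Z_\gamma$ itself, for every type.

Now let $I$ denote the ideal sheaf of $\bigcup_{e\in\Sigma}\sigma_e$. The
divisor of Lemma \ref{lem:h} lies in an infinitesimal neighbourhood of the
section, and \'etale maps identify such neighbourhoods. We thus obtain a
relative Cartier divisor $D$ on $X_{Z_\gamma}$, of degree $r|\Sigma|$, with
local equation $h$ along each $\sigma_e$. It satisfies $I^r\subset\co(-D)$.

Let $V_\gamma$ be the stack of roots $L$ of $\omega(D)$. By (F3) it is \'etale
and of finite type over $Z_\gamma$. Multiplication gives a map
\[
 (I\otimes L)^{\otimes r}\longrightarrow
 \co(-D)\otimes L^{\otimes r}\cong\omega .
\]
Away from the $\sigma_e$ this is an isomorphism. Along $\sigma_e$ it is
\'etale locally the standard model: choose a generator $\theta$ of $\omega$ and
a generator of $L$ whose $r$th power is $\theta/h$. So $I\otimes L$ is a spin
structure, and we have a morphism $V_\gamma\to\spinbar$.

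\begin{lemma}\label{lem:lift}
Let $R$ be an Artin local ring over $B$ with separably closed residue field.
Let $(E,b)$ be a spin structure on $X_R$ that fails to be free exactly at the
nodes $e\in\Sigma$, with orders $(u_e,v_e)$. Then its lifts to $V_\gamma$ over
$B$ form a torsor under $\mu_r^\Sigma$, compatibly with passage to quotients
of $R$.
\end{lemma}

\begin{proof}
A lift consists of parameters $(p_e,q_e)$, a root $L$ of $\omega(D)$, and an
isomorphism of spin structures $I\otimes L\cong E$. The last of these embeds
$L$ in $\mathcal Hom(I,E)$, so lifts have no nontrivial automorphisms. Fix a
generator $\theta_e$ of $\omega$ at each $e\in\Sigma$.

Choose a standard pair at each $e\in\Sigma$. The parameters give an $R$-point
of $Z_\gamma$, and hence $I$ and $D$. The pairs give isomorphisms of stalks
$\varphi_e:I_e\to E_e$. Let $L\subset\mathcal Hom(I,E)$ consist of the maps
whose germ at each $e\in\Sigma$ is a multiple of $\varphi_e$. This subsheaf
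has finite colength. It equals $E$ away from $\Sigma$ and is free on
$\varphi_e$ at $e$. So it is a line bundle, and $I\otimes L\cong E$. On the
punctured neighbourhood of $e$, the map $b$ sends $\varphi_e^{\otimes r}$ to
$\theta_e/h$. It therefore extends to an isomorphism
$L^{\otimes r}\cong\omega(D)$, and we have a lift.

Conversely, given a lift, choose a generator $\varphi_e$ of $L_e$ with $r$th
power $\theta_e/h$. It is unique up to $\mu_r$, and the standard pairs
$(\varphi_e\xi,\varphi_e\eta)$ give back the lift. Thus lifts correspond to
choices, at each $e\in\Sigma$, of a standard pair modulo the diagonal $\mu_r$.
Proposition \ref{prop:pairs} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:cover}
The morphisms $V_\gamma\to\spinbar$ are \'etale, and finitely many of them
cover $\spinbar$.
\end{proposition}

\begin{proof}
Finitely many $B$ cover $\mgbar$, so Lemma \ref{lem:lift} over a field gives
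the second statement.

By Proposition \ref{prop:isom} the morphisms are locally of finite
presentation. We may therefore test \'etaleness by unique lifting along
surjections $R\to R'$ of Artin local rings with separably closed residue field.
The map to $B$ lifts uniquely, since $B$ is \'etale over $\mgbar$. At a point
where $t_e=0$ for all $e\in\Sigma$, Lemma \ref{lem:lift} applies. Reduction of
lifts is then a map of $\mu_r^\Sigma$-torsors, hence a bijection.

At any other point, let $\gamma'$ be the type obtained by discarding those $e$
for which $t_e\ne0$. Near this point $Z_\gamma\to Z_{\gamma'}$ is \'etale, as
it adjoins $r$th roots of units. Along each discarded section we have
$D=r\sigma_e$. Twisting $L$ by $\co(-\sigma_e)$ for these $e$ identifies
$V_\gamma$ locally with the pullback of $V_{\gamma'}$, compatibly with the maps
to $\spinbar$. This reduces us to the first case.
\end{proof}

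So $\spinbar$ is \'etale locally isomorphic to $Z_\gamma$. In particular it is
flat over $\mgbar$. The preimage of $\mg$ is therefore dense, and remains so
after any base change. With Proposition \ref{prop:isom} this gives the first
theorem.

\begin{theorem}\label{thm:spin}
Over any $\zr$-scheme $S$, the stack $\spinbar$ is a separated
Deligne--Mumford stack of finite type, flat and quasi-finite over $\mgbar$, in
which $\spin$ is open and dense. At a spin curve with $l$ non-free nodes, of
orders $(u_e,v_e)$, it is \'etale locally isomorphic to
\[
 \Spec\co_S[p_1,q_1,\dots,p_l,q_l,t_{l+1},\dots,t_{3g-3}]\big/
 (p_e^{u_e}-q_e^{v_e}),
\]
and the map to $\mgbar$ is given by $t_e=p_eq_e$ for $e\le l$. In particular
$\spinbar$ is a local complete intersection over $S$, hence Gorenstein over $S$.
\end{theorem}

\subsection{Pure Spin Curves}

A spin structure is \emph{pure} if its parameters have the form $p=\tau^v$ and
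$q=\tau^u$. In \cite[\S6.2]{J1}, the stack $\pure$ is constructed from the
charts
\[
 W_\gamma=\Spec\co_{V_\gamma}[\tau_e:e\in\Sigma]\big/
 (p_e-\tau_e^{v_e},\ q_e-\tau_e^{u_e}).
\]
We follow that construction, in which $\tau$ is part of the data. (A proper
substack of $\spinbar$ would be closed, and so could not resolve its
singularities.) The gluing of these charts is left implicit in \cite{J1}, and
in \cite{J2} smoothness is asserted only for prime $r$. The following gluing
works for every $r$.

The $r$th root stack of a Cartier divisor $\{t=0\}$ is
$[(\Spec\co[\tau]/(\tau^r-t))/\mu_r]$. It depends only on the divisor, is
proper over the base, and is trivial away from the divisor \cite{Ca}. On
$V_\gamma$, form the fibre product of the root stacks of the divisors
$\{t_e=0\}$ for $e\in\Sigma$. At a geometric point, those divisors that pass
through it are indexed by the non-free nodes, and each is the locus where its
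node persists. This description is independent of the chart. So these stacks
glue, by matching nodes, to a stack proper over $\spinbar$. We take $\pure$ to
be its normalization, formed over $\zr$.

To compute it, let $V'=\Spec\co_{V_\gamma}[\tau_e]/(\tau_e^r-t_e)$ and
\[
 \widetilde W=\Spec\co_{V_\gamma}[\tau_e,\lambda_e]\big/
 (\lambda_e^r-1,\ p_e-\lambda_e\tau_e^{v_e},\
 q_e-\lambda_e^{-1}\tau_e^{u_e}).
\]
Eliminating $p_e$ and $q_e$ shows that $\widetilde W$ is \'etale over
$\Spec\co_B[\tau_e]/(\tau_e^r-t_e)$. Hence it is smooth over $\zr$, and smooth
curves are dense in each of its fibres. The map $\widetilde W\to V'$ is finite.
It is an isomorphism over the dense open set where the $t_e$ are invertible,
with $\lambda_e=p_e/\tau_e^{v_e}$. So it is the normalization, and
\[
 \pure\times_{\spinbar}V_\gamma=[\widetilde W/\mu_r^\Sigma],
 \qquad
 \zeta\cdot(\tau_e,\lambda_e)=(\zeta_e\tau_e,\ \zeta_e^{-v_e}\lambda_e).
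\]

The open and closed part of $\widetilde W$ where all $\lambda_e=1$ is
$W_\gamma$. Any other value of $\lambda_e$ is changed to $1$ by passing to the
standard pair $(\xi,\lambda_e^{-1}\eta)$. So the $W_\gamma$ form an \'etale
cover of $\pure$. If $r$ is prime, $\mu_r^\Sigma$ permutes the values of
$\lambda$ simply transitively. The quotient is then $W_\gamma$, which is the
normalization of $V_\gamma$. If $r=2$, then $W_\gamma=V_\gamma$. This proves
the second theorem.

\begin{theorem}\label{thm:pure}
Over any $\zr$-scheme $S$, the stack $\pure$ is a Deligne--Mumford stack with
\'etale charts $W_\gamma$. It is smooth over $S$ and proper over $\spinbar$,
and $\spin$ is open and dense in it. For prime $r$ it is the base change of the
normalization of $\spinbar$ over $\zr$, and for $r=2$ it equals $\spinbar$.
\end{theorem}

\section{Compactness}

\subsection{Extending a Root}

\begin{proposition}\label{prop:limit}
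Let $X$ be a stable curve over a discrete valuation ring $R$, with smooth
generic fibre $X_K$. After an extension of $R$, every root $(L_K,b)$ of
$\omega_{X_K}$ extends to a spin structure on $X$.
\end{proposition}

\begin{proof}
We may assume that $R$ is complete with algebraically closed residue field, and
that $L_K$ is given by a divisor supported on $K$-points. Let $\varpi$ be a
uniformizer.

We first describe $L_K$ near a node. Let $A$ be the stalk there, a normal
domain, with coordinates $xy=\pi\ne0$. A $K$-point specializing to the node has
ideal $(x-q,p-y)$ for some $p,q\in R$ with $pq=\pi$. Since $x$ is a unit in
$A[1/\varpi]$, this ideal becomes principal there, by \eqref{eq:rel}. Hence
$L_K$ has a generator $s$ over $A[1/\varpi]$, and $b(s^r)$ is a unit of that
ring.

Let $C$ and $C'$ be the branches $y=0$ and $x=0$ of the closed fibre. Then
$\dv\varpi=C+C'$ and $\dv x=nC'$, where $n$ is the valuation of $\pi$. So
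$b(s^r)=\varpi^kf$ with $\dv f=mC'$, for some integers $k$ and $m$. The
function $f^n/x^m$ is a unit of $A$. Restricting it to $C$ gives $m=nu$, where
$u$ is the order of $f|_C$ at the node. Therefore $f/x^u$ is a unit of $A$.
After multiplying $s$ by a unit and a power of $x$, we have
\[
 b(s^r)=\varpi^kx^u,\qquad 0\le u<r .
\]

Next, $X^\circ$ is smooth over $R$, so $L_K$ extends to a line bundle $L$ on
it. The divisor of $b$ is then a combination of components of the closed fibre.
Adjoin an $r$th root of $\varpi$ to $R$. This multiplies the coefficients of
that divisor by $r$, so after a twist $L$ is a root of $\omega$ on $X^\circ$.
At each node we can now also write $\pi=\tau^r$ and rescale $s$ so that
$b(s^r)=x^u$.

Put $E=j_*L$, with the induced map $E^{\otimes r}\to j_*j^*\omega=\omega$. At a
node, let $F$ be the standard model over $A$ of order $(u,v)=(u,r-u)$, with
$p=\tau^v$ and $q=\tau^u$. If $u=0$, let $F$ be the trivial root instead. Over
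$A[1/\varpi]$, the root $F$ has a generator with $r$th power $x^u$, so it is
isomorphic to $L_K$. By Lemma \ref{lem:ext}, this isomorphism extends to the
punctured spectrum of $A$ and identifies $F$ with the stalk of $E$. So $E$ is
torsion-free, has the same degree as $L_K$, and is a spin structure.
\end{proof}

\subsection{Properness}

By Theorem \ref{thm:spin} and Proposition \ref{prop:limit}, we may apply (F4)
to $\spinbar\to\mgbar$ with $\mathcal U=\spin$. Combining the result with
Theorem \ref{thm:pure} gives the third theorem.

\begin{theorem}\label{thm:proper}
Over any $\zr$-scheme $S$, the stacks $\spinbar$ and $\pure$ are proper over
$\mgbar$, and hence over $S$.
\end{theorem}

\section{Quasi-Spin Curves}

\subsection{The Stack as a Formal Completion}

Let $\ch$ be the stack of all triples $(X,E,b)$, where $X$ is stable, $E$ is a
flat coherent sheaf, and $b:E^{\otimes r}\to\omega$ is arbitrary. By (F2) it is
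algebraic, quasi-separated and locally of finite type. By flatness and
Nakayama's lemma, a triple is quasi-spin exactly when all its fibres are. So
Lemma \ref{lem:field} says that $\qspin$ consists of the maps $T\to\ch$ that
land set-theoretically in $\spinbar$.

\begin{proposition}\label{prop:imm}
The monomorphism $\spinbar\to\ch$ is an immersion.
\end{proposition}

\begin{proof}
Given a quasi-spin curve over $T$, the fibre product $T\times_\ch\spinbar$ is
finite over $T\times\spinbar$ by Proposition \ref{prop:isom}. By Theorem
\ref{thm:proper}, its map to $T$ is a proper monomorphism, hence a closed
immersion. It is also surjective. So every quasi-spin curve over a reduced base
is a spin curve.

The rest is the valuative criterion for immersions (compare \cite{Mo}). Let $O$
be the henselization of a smooth chart of $\ch$ at a point lying in $\spinbar$.
Then $Y=\Spec O\times_\ch\spinbar\to\Spec O$ is a monomorphism of finite type.
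Since $O$ is henselian, $Y=Y_1\sqcup Y_2$, where $Y_1$ is a closed subscheme of
$\Spec O$ and $Y_2$ has empty closed fibre. It suffices to show that $Y_2$ is
empty.

If it is not, choose a discrete valuation ring over $O$ whose generic point
maps into the image of $Y_2$ and whose closed point maps to the closed point.
The triple over this ring is quasi-spin, hence spin. So the spectrum of the
ring lifts to $Y$ and meets both $Y_1$ and $Y_2$, which is impossible.
\end{proof}

Thus $\qspin$ is the union of the infinitesimal neighbourhoods of $\spinbar$ in
$\ch$. Each of these is a separated Deligne--Mumford stack, by Proposition
\ref{prop:isom}. Each is proper, being a nilpotent thickening of finite type of
a proper stack.

\subsection{Square Roots}

The first half of the next proof is the usual argument for smoothness of the
Abel map (compare \cite{AK}). The second half is the case $r=2$ of the
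calculation in \cite[\S2.2]{J1}.

\begin{proposition}\label{prop:two}
If $r=2$, then $\qspin=\spinbar$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:imm}, it suffices to treat a quasi-spin structure over
an Artin local ring $(R,\fm)$, at a node where $E$ is not free. Write a bar for
reduction modulo $\fm$. Then $\bar E\cong(x,y)\subset\bar A$, and
$\Ext^1_{\bar A}(\bar E,\bar A)=0$ because $\bar A$ is Gorenstein. By flatness,
$\Ext^1_A(E,\fm A)=0$, so the embedding lifts to a map $E\to A$. The lift is
injective with $R$-flat cokernel, and this cokernel must be $R$. Thus $E$ is
the ideal of a section, and it has the presentation \eqref{eq:rel}.

The map $b$ is symmetric, since it is so on the smooth locus. The elements
$\beta_i=b(\xi^{2-i}\eta^i)$ satisfy
\begin{equation}\label{eq:beta}
 x\beta_{i+1}=p\beta_i,\qquad y\beta_i=q\beta_{i+1}\qquad(i=0,1).
\end{equation}
Expand them in $\hat A$ as series in $1$, $x^n$ and $y^n$. By Lemma
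\ref{lem:field}, the coefficients of $x$ in $\beta_0$ and of $y$ in $\beta_2$
are units. Rescale $\xi$ and $\eta$ by constants to make both equal to $1$.
Then \eqref{eq:beta} shows that the constant term of $\beta_1$ equals both $p$
and $q$. So $p=q$.

Choose $a\in\hat A$, with constant term $1$, such that $\delta_0=\beta_0-ax$
lies in $R[[y]]$ and $\delta_2=\beta_2-ay$ lies in $R[[x]]$. Together with
$\delta_1=\beta_1-ap$, these elements satisfy \eqref{eq:beta}. The conditions
$x\delta_1\in R[[y]]$ and $y\delta_1\in R[[x]]$ force $\delta_1=0$. Then
$y\delta_0=x\delta_2=0$ forces $\delta_0=\delta_2=0$. Finally
$a(x+y)=\beta_0+\beta_2$, and $x+y$ is a nonzerodivisor, so $a\in A$ by
faithful flatness. Dividing $\xi$ and $\eta$ by $\sqrt a$ gives a standard pair.
\end{proof}

\subsection{Higher Roots}

The construction in \cite[\S6.1]{J1} treats the requirement that $b$ be an
isomorphism away from the nodes as an open condition on the base. For $r\ge3$
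it is not open, because a zero of $b$ can move out of a node.

\begin{proposition}\label{prop:counter}
If $r\ge3$, then $\qspin$ is not algebraic over any nonempty base.
\end{proposition}

\begin{proof}
We may work over an algebraically closed field $k$. Let $C$ be a smooth curve
of genus $g-1$, and let $\nu:C\to X$ identify two distinct points $P$ and $Q$.
Let $P_t$ be a nonconstant $k[[t]]$-point of $C$ that reduces to $P$. The line
bundle
\[
 N=\omega_C\bigl(-(r-3)P-P_t\bigr)\subset\omega_C
\]
on $C_{k[[t]]}$ has degree $2g-2-r$. So it has a root on the closed fibre, and
by (F3) this lifts to a root $L$. The sheaf $E=\nu_*L$ is torsion-free of
degree $(2g-2)/r$. Define
\[
 b:E^{\otimes r}\longrightarrow\nu_*N\subset\nu_*\omega_C\subset\omega_X .
\]

On the closed fibre, $b$ is an isomorphism away from the node. At the node its
image is $(x^{r-1},y)\,\omega_X$, of colength $r-1$. So $(X,E,b)$ is quasi-spin
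modulo $t^n$ for every $n$. It is not quasi-spin over $k[[t]]$, because on the
generic fibre $b$ vanishes at the smooth point $P_t$.

For an algebraic stack over $k$, objects over $k[[t]]$ are equivalent to
compatible systems of objects over the rings $k[t]/(t^n)$ \cite[Tag 07X8]{St}.
If $\qspin$ were algebraic, our system would come from a quasi-spin curve over
$k[[t]]$. By the same fact for $\ch$, that curve would be isomorphic to
$(X,E,b)$. This is a contradiction.
\end{proof}

The results of this section combine into the last theorem.

\begin{theorem}\label{thm:quasi}
Over any nonempty $\zr$-scheme, $\qspin$ has finite unramified diagonal and is
the formal completion of $\ch$ along $\spinbar$. It is an increasing union of
nilpotent thickenings of $\spinbar$. Each of them is a Deligne--Mumford stack,
proper over $\mgbar$, in which $\spin$ is open and dense. The stack $\qspin$
itself is algebraic if and only if $r=2$, and then $\qspin=\spinbar=\pure$.
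\end{theorem}

\section*{Conclusion}

Twisting by the ideal of sections through the nodes reduces spin structures on
stable curves to ordinary roots of line bundles. This gives the proper
Gorenstein stack $\spinbar$ and its smooth proper cover $\pure$. The stack
$\qspin$ has the same points as $\spinbar$ over every reduced scheme, and for
$r\ge3$ it is a thickening of infinite order.

\end{document}
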